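\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={(\arabic*)},itemsep=0pt}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
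\newcommand{\cU}{\mathcal{U}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\SCoh}{\mathscr{C}oh}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\ST}{\overline{\mathrm{ST}}}

\begin{document}
\title{\textbf{Composition series and\\ moduli of non-pure sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fernandez Herrero and Makarova enlarged the stack of ideal sheaves of points on a smooth projective variety by adding certain sheaves with torsion, and proved that the result has a proper good moduli space. We give a short proof of their theorem, under the same hypotheses and over any field. The sheaves in question are objects of length at most two in an abelian category, which allows us to use the Jordan--H\"older theorem in place of a case analysis. Openness of the stack is reduced to a single flatness lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

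One can contract subvarieties of a moduli space by admitting degenerate objects into the moduli problem. For Hilbert schemes of points, this idea leads to the following question.

\begin{question}
Let $X$ be a smooth projective variety with a prescribed family $\alpha$ of subvarieties, and regard $\Hilb^\ell(X)$ as a moduli space of ideal sheaves. Enlarge the moduli problem so that $\cI_Z$ may degenerate to $\cI_Y\oplus\cI_{Z/Y}$ whenever $Z$ lies on a member $Y$ of $\alpha$. Which property of these summands ensures that there is still a proper moduli space?
\end{question}

Contractions are classically obtained from the contraction theorem \cite[Thm.~3.7]{KM}, from Artin's theory of formal modifications \cite{Artin}, or from explicit local models, as in Reid's work on rational curves in threefolds \cite{Reid}. Fernandez Herrero and Makarova \cite{FHM} found the modular construction above. It recovers Reid's contractions, and it also produces algebraic spaces that are not schemes. Their proof verifies the existence criterion of Alper, Halpern-Leistner and Heinloth \cite{AHLH} by examining the possible shapes of the sheaves and of their filtrations. We show that this examination can be replaced by one observation: the summands satisfy Schur's lemma.

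\paragraph{Moduli of non-pure sheaves.}
Let $\alpha\subset\Hilb(X)$ be open and closed, and suppose that each of its members is integral and is either normal or a divisor. The stack $\cU_{\alpha,\ell}$ sits inside the stack $\cC$ of sheaves with trivial determinant and Hilbert polynomial $P_{\cO_X}-\ell$. Besides the ideal sheaves of $\ell$ points, it contains the extensions of $\cI_W$ by a torsion-free rank one sheaf $G$ on $Y$, for $W$ and $Y$ in the same component of $\alpha$. Condition (LR) is a restriction on maps out of the sheaves $\cI_W$, recalled in Definition~\ref{def:LR}.

\begin{thm}[{\cite[Thm.~2.12]{FHM}; see Theorem~\ref{thm:main}}]\label{thm:intro}
The substack $\cU_{\alpha,\ell}\subset\cC$ is open. If $\alpha$ is of finite type and (LR) holds, then it has a proper good moduli space $\Hilb^\ell(X)_\alpha$, which receives a morphism from $\Hilb^\ell(X)$.
\end{thm}

\paragraph{The method.}
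Consider the sheaves $\cI_W$ and $G$ above, together with the ideals $\cI_Z$ of those $Z$ that lie on no member of $\alpha$. Under (LR), every nonzero map between two of them is an isomorphism. Their iterated extensions therefore form an abelian category $\cA$, in which they are the simple objects. A sheaf in $\cU_{\alpha,\ell}$ has length at most two in $\cA$, and it follows that all stabilizers are tori. For $\Theta$-reductivity and S-completeness, it is enough to see that the relevant filtrations are filtrations in $\cA$, and this takes a few lines in each case.

Openness does not use (LR). Given a family $F$ over a discrete valuation ring, we choose a map $F\to\cO$ that is nonzero on the special fiber. We then apply the same flatness lemma to its kernel and to its cokernel.

The last section, which is not needed for Theorem~\ref{thm:intro}, uses $\cA$ to reprove the companion theorem of \cite{FHM} about the other side of the wall.

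\paragraph{Comparison with the literature.}
The only earlier proof that we know is the one in \cite[\S\S3--4]{FHM}. We rely on the same general theorems, namely those of \cite{AHLH} recalled in Theorem~\ref{thm:AHLH} and the boundedness of semistable sheaves \cite{Langer}. No result of \cite{FHM} is assumed. We do without the classification of closed points and the case analyses for the two filling conditions. We also do without the proof of constructibility, Hironaka's lemma, the stack of extensions, and the identification of the torsion-free locus with $\Hilb^\ell(X)\times B\bG_m$.

Several ideas are borrowed. Lemma~\ref{lem:ideals}, the plan of proving openness by generization, and the rescaling of an extension class in Proposition~\ref{prop:val} come from \cite{FHM}, where several cases of Lemma~\ref{lem:schur} also occur. The passage from Schur's lemma to an abelian category is Ringel's simplification \cite[1.2]{Ringel}, whose proof we include. The translation of the filling conditions into statements about filtrations is standard \cite{AHLH,WZ,Zhang}. Our verification of these statements is modeled on the usual one for semistable bundles \cite{Alper}, with $\cA$ in the role of the semistable bundles of a given slope. Writing a rank one sheaf as a twisted ideal is a device of Altman and Kleiman \cite{AK}.

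\paragraph{Notation and conventions.}
The ground field $k$ is arbitrary, and $X$ is a smooth, projective, geometrically connected $k$-variety of dimension at least $2$. Hilbert polynomials $P_F$ are taken with respect to a fixed polarization and are ordered by their values at large integers. Passing to a power of the polarization changes none of the definitions, so we take it to be very ample. The letter $K$ denotes an extension field of $k$.

The letter $R$ denotes a discrete valuation ring over $k$, with uniformizer $\pi$, generic point $\eta$ and residue field $\kappa$. In our arguments $R$ can always be replaced by a discrete valuation ring dominating it. We thus assume that $\kappa$ is algebraically closed, and we make finite extensions of the fraction field when convenient.

A \emph{fractional ideal} on an integral closed subscheme $Y$ of $X_K$ or $X_R$ is a coherent torsion-free $\cO_Y$-module of rank one, regarded as a sheaf on the ambient scheme. Equivalently, it is a sheaf isomorphic to a nonzero coherent subsheaf of some $\cO_Y(m)$. A nonzero map from a fractional ideal on $Y$ to one on $Y'$ forces $Y'\subset Y$, and it is injective if $Y'=Y$.

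\section{Statement of the main result}

We first record two elementary lemmas. We then recall the definitions of \cite{FHM} and state the theorem.

\subsection{Preliminaries on coherent sheaves}

The stack $\SCoh(X)$ of coherent sheaves is algebraic and locally of finite type, with affine diagonal \cite[09DS, 08KD, 08K9]{Stacks}. Fix $\ell>0$. Let $\cC\subset\SCoh(X)$ be the closed substack of families with Hilbert polynomial $P_{\cO_X}-\ell$ whose determinant is pulled back from the base. All sheaves in $\cC$ have rank one on $X$.

\begin{lemma}\label{lem:ideals}\leavevmode
\begin{enumerate}
\item Every $F\in\cC(K)$ admits a nonzero map to $\cO_{X_K}$.
\item Closed subschemes of $X_K$ with isomorphic nonzero ideal sheaves lie in the same connected component of $\Hilb(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T\subset F$ be the torsion subsheaf. Then $\det T\cong\cO(D)$, where $D\geq0$ is the divisorial part of the support cycle of $T$. Hence
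$F/T\subset(F/T)^{\vee\vee}\cong\det(F/T)\cong\cO(-D)\subset\cO$.

(2) Nonzero maps $\cI_W\to\cO_{X_K}$ are injective. By \cite[00ME]{Stacks}, their cokernels form a flat family over the irreducible variety $\Hom(\cI_W,\cO_{X_K})\setminus\{0\}$.
\end{proof}

\begin{lemma}[Rescaling]\label{lem:scale}
Let $A$ and $B$ be $R$-flat coherent sheaves on $X_R$. After multiplication by a suitable power of $\pi$, any nonzero map $A_\eta\to B_\eta$ extends to a map $u:A\to B$ with $u_\kappa\neq0$.
\end{lemma}

\begin{proof}
The finite free $R$-module $\Hom(A,B)$ is a lattice in $\Hom(A_\eta,B_\eta)$. A map $u$ with $u_\kappa=0$ factors through $\pi B\cong B$, so it is divisible by $\pi$.
\end{proof}

\subsection{The substack \texorpdfstring{$\cU_{\alpha,\ell}$}{U}}

\begin{setup}\label{setup}
Let $\alpha\subset\Hilb(X)$ be an open and closed subscheme, with connected components $\alpha_j$. Every geometric point of $\alpha$ is required to be an integral subscheme that is normal or has codimension one. Note that each $\alpha_j$ is projective, and that its members share a Hilbert polynomial.
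\end{setup}

\begin{defn}\label{def:U}
A sheaf $F\in\cC(K)$ is of \emph{ideal type} if $F\cong\cI_Z$ with $Z$ finite of length $\ell$. It is of \emph{torsion type} if there is an exact sequence
\begin{equation}\label{eq:tors}
0\to G\to F\to\cI_W\to0,
\end{equation}
where $G$ is a fractional ideal on $Y$, and $W,Y\in\alpha_j(K)$ for some $j$. In that case $P_G=P_{\cO_Y}-\ell$. The substack $\cU=\cU_{\alpha,\ell}\subset\cC$ consists of the families all of whose geometric fibers are of one of these two types.
\end{defn}

\begin{defn}\label{def:LR}
The pair $(\alpha,\ell)$ satisfies \emph{condition (LR)} if, for all $K$ and all $W,Y\in\alpha(K)$:
\begin{enumerate}[label=(LR\arabic*),leftmargin=4em]
\item every nonzero map $\cI_W\to\cI_Y$ is an isomorphism;
\item $\Hom(\cI_W,G)=0$ for every fractional ideal $G$ on $Y$ with $P_G=P_{\cO_Y}-\ell$.
\end{enumerate}
\end{defn}

If $Y$ is a point, there is no sequence \eqref{eq:tors}, since $G$ would have length $1-\ell\leq0$. If $Y=X_K$, then $F=G$ is torsion-free, hence of ideal type by Lemma~\ref{lem:ideals}(1). Discarding such components neither changes $\cU$ nor destroys (LR). \emph{From now on, members of $\alpha$ have positive dimension and positive codimension.} In particular, the sheaf $G$ in \eqref{eq:tors} is the torsion subsheaf of $F$.

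\begin{thm}\label{thm:main}
Let $\alpha$ be as in Setup~\ref{setup}, and let $\ell>0$.
\begin{enumerate}
\item The substack $\cU_{\alpha,\ell}\subset\cC$ is open.
\item If $\alpha$ is of finite type and $(\alpha,\ell)$ satisfies (LR), then $\cU_{\alpha,\ell}$ has a proper good moduli space $\Hilb^\ell(X)_\alpha$.
\item Under the hypotheses of (2), the assignment $Z\mapsto\cI_Z$ induces a morphism $\Hilb^\ell(X)\to\Hilb^\ell(X)_\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Theorems~\ref{thm:open} and~\ref{thm:gms} below. For (3), the determinant of the universal ideal sheaf on $X\times\Hilb^\ell(X)$ is trivial away from the universal subscheme. That subscheme has codimension at least two in each of the smooth fibers, so the structure sheaf has depth at least two along it, and the trivialization extends. The universal ideal sheaf thus gives a morphism $\Hilb^\ell(X)\to\cU$, which we compose with $\cU\to\Hilb^\ell(X)_\alpha$.
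\end{proof}

\section{Openness and boundedness of the stack}

The main point of this section is that $\cU$ is stable under generization (Proposition~\ref{prop:gen}). Openness then follows by spreading out. Condition (LR) plays no role here.

\subsection{A flatness lemma}

\begin{lemma}\label{lem:flat}
Let $M$ be a coherent sheaf on $X_R$ such that $M_\kappa$ is a fractional ideal on some $Y\in\alpha_j(\kappa)$. Suppose that $\pi$ acts injectively on the stalk $M_\xi$ at the generic point $\xi$ of $Y$. Then $M$ is a fractional ideal on an integral subscheme $\widetilde Y\in\alpha_j(R)$.
\end{lemma}

\begin{proof}
Since $M_\xi/\pi M_\xi$ is the residue field of $\xi$, Nakayama's lemma gives $M_\xi\cong\cO_{X_R,\xi}/\mathfrak p$ for an ideal $\mathfrak p$. The maximal ideal of this quotient ring is generated by the nonzerodivisor $\pi$, so it is a discrete valuation ring. Hence $\mathfrak p$ is prime, and it defines an integral $R$-flat closed subscheme $\widetilde Y\subset X_R$.

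Let $\iota:\Spec\cO_{X_R,\xi}\to X_R$ be the natural map, and let $N$ be the kernel of $M\to\iota_*\iota^*M$. The quotient $M/N$ has no $\pi$-torsion, so $N_\kappa\subset M_\kappa$. As $N_\xi=0$ and $M_\kappa$ is torsion-free on $Y$, we get $N_\kappa=0$, and therefore $N=0$. Thus $M$ embeds in the sheaf of rational functions on $\widetilde Y$, and so it is a fractional ideal on $\widetilde Y$. The fiber $\widetilde Y_\kappa$ has support $Y$ and is reduced at $\xi$. It remains to prove that $\widetilde Y_\kappa=Y$ as schemes.

If $Y$ is a divisor, then $\mathfrak p$ has height one, and $\widetilde Y$ is a Cartier divisor on the regular scheme $X_R$. Then $\widetilde Y_\kappa$ is a Cartier divisor supported on $Y$ with multiplicity one, so it equals $Y$.

If $Y$ is normal, then $\sEnd(M_\kappa)=\cO_Y$, because it is a coherent $\cO_Y$-algebra of rational functions. Since $M$ has no $\pi$-torsion, we have maps
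\[
\cO_{\widetilde Y}\longrightarrow\sEnd(M)/\pi\sEnd(M)\lhook\joinrel\longrightarrow\sEnd(M_\kappa)=\cO_Y .
\]
Their composite is surjective, so the first is surjective and the second is bijective. By Nakayama's lemma the inclusion $\cO_{\widetilde Y}\subset\sEnd(M)$ is an equality. Hence $\cO_{\widetilde Y}/\pi\cO_{\widetilde Y}=\cO_Y$.
\end{proof}

\subsection{Openness}

\begin{prop}\label{prop:gen}
If $F\in\cC(R)$ and $F_\kappa$ lies in $\cU$, then so does $F_\eta$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:ideals}(1) and~\ref{lem:scale} provide $\varphi:F\to\cO_{X_R}$ with $\varphi_\kappa\neq0$. Its kernel and image form an exact sequence of $R$-flat sheaves
\begin{equation}\label{eq:phi}
0\to T\to F\to\cI_V\to0,
\end{equation}
where $V\subset X_R$ is a closed subscheme, not yet known to be flat. If $T=0$, then $F_\eta$ is of ideal type by its Hilbert polynomial.

Suppose that $T\neq0$. Then $T_\kappa$ is a nonzero subsheaf of $\ker\varphi_\kappa$, which is the torsion subsheaf of $F_\kappa$. So $F_\kappa$ is of torsion type. In the notation of \eqref{eq:tors}, we have $\ker\varphi_\kappa=G$ and $\cI_{V_\kappa}=\im\varphi_\kappa\cong\cI_W$. Thus $T_\kappa\subset G$ is a fractional ideal on $Y$, and $V_\kappa\in\alpha_j(\kappa)$ by Lemma~\ref{lem:ideals}(2). The kernel of $\pi$ on $\cO_V$ is
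\[
\Tor_1^R(\cO_V,\kappa)=\ker\bigl(\cI_V\otimes_R\kappa\to\cO_{X_\kappa}\bigr)=G/T_\kappa .
\]
This sheaf has dimension less than $\dim Y=\dim V_\kappa$, so it vanishes at the generic point of $V_\kappa$. Lemma~\ref{lem:flat} therefore applies to both $\cO_V$ and $T$. It shows that $V\in\alpha_j(R)$, and that $T$ is a fractional ideal on a member of $\alpha_j(R)$. The generic fiber of \eqref{eq:phi} now exhibits $F_\eta$ as a sheaf of torsion type.
\end{proof}

\begin{thm}\label{thm:open}
The substack $\cU\subset\cC$ is open.
\end{thm}

\begin{proof}
We first spread out. Let $B$ be a Noetherian domain over $k$, let $F\in\cC(B)$, and suppose that $F_K$ is of torsion type for some field $K\supset B$. The subschemes $W$ and $Y$, an inclusion $G\subset\cO_Y(m)$, and the sequence \eqref{eq:tors} are all defined over a finitely generated $B$-subalgebra $B'\subset K$. After inverting an element of $B'$, we may assume that all the sheaves involved are flat, including $\cO_W$, $\cO_Y$ and $\cO_Y(m)/G$. Then every fiber of $F_{B'}$ is of torsion type. The same argument applies to ideal type. By Chevalley's theorem, the image of $\Spec B'$ contains a dense open subset of $\Spec B$. Taking $B$ to be a field and using the Nullstellensatz, we also see that a sheaf which acquires one of the two types over some extension does so over a finite extension. In particular, membership in $\cU$ does not depend on the choice of a geometric point.

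Now let $S$ be a scheme of finite type with a family $F\in\cC(S)$, and let $U\subset S$ be the set of points that map to $\cU$. Suppose that an irreducible component $S'$ of the closure of $S\setminus U$ meets $U$. Specializations in $S$ are realized by discrete valuation rings, so the generic point of $S'$ lies in $U$ by Proposition~\ref{prop:gen}. By the first paragraph, $U$ contains a dense open subset of $S'$. This is impossible, since $S'\setminus U$ is dense in $S'$. Hence $S\setminus U$ is closed.
\end{proof}

\subsection{Boundedness}

\begin{prop}\label{prop:bdd}
If $\alpha$ is of finite type, then so is $\cU$.
\end{prop}

\begin{proof}
The sheaves $\cI_Z$ and $\cI_W$ are parameterized by schemes of finite type. The sheaves $G$ have finitely many Hilbert polynomials, and they are Gieseker stable because a nonzero subsheaf of $G$ has the same multiplicity as $G$. Semistable sheaves with a given Hilbert polynomial form a bounded family \cite[\S4]{Langer}. So all these sheaves are $m$-regular for a single $m$, and then so are their extensions \eqref{eq:tors}. Thus $\cU$ lies in the image of a Quot scheme of finite type, and it is quasi-compact.
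\end{proof}

\section{Existence of the moduli space}

In this section $\alpha$ is of finite type and (LR) holds. We construct the category $\cA$, and then use it to check the hypotheses of the following theorem.

Put $\Theta_R=[\mathbb A^1_R/\bG_m]$ and $\ST_R=[\Spec(R[s,t]/(st-\pi))/\bG_m]$, where $s$ and $t$ have weights $1$ and $-1$. A stack is \emph{$\Theta$-reductive} (resp.\ \emph{S-complete}) if, for every discrete valuation ring $R$, every map to it from the complement of the closed point of $\Theta_R$ (resp.\ $\ST_R$) extends uniquely over that point.

\begin{thm}[Alper--Halpern-Leistner--Heinloth]\label{thm:AHLH}\leavevmode
\begin{enumerate}
\item \cite[Thm.~5.4]{AHLH} Let $\mathscr X$ be an algebraic stack of finite type over $k$ with affine diagonal. If $\mathscr X$ is $\Theta$-reductive and S-complete, and its closed points have linearly reductive stabilizers, then it has a separated good moduli space. This space is proper if every map $\eta\to\mathscr X$ extends to $\Spec R$ after an extension of discrete valuation rings.
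\item \cite[Cor.~7.13, Lems.~7.16--7.17, Props.~3.18 and 3.42]{AHLH} The stack $\SCoh(X)$ is $\Theta$-reductive and S-complete. A map $[\mathbb A^1_S/\bG_m]\to\SCoh(X)$ is the same as an $S$-flat sheaf $F$ with a finite $\mathbb Z$-indexed filtration whose graded pieces are $S$-flat. Its restrictions to $1$ and $0$ are $F$ and $\gr F$.
\end{enumerate}
\end{thm}

\subsection{Composition series and stabilizers}

In this subsection $K$ is algebraically closed.

\begin{defn}\label{def:elem}
A sheaf on $X_K$ is \emph{elementary} if it is isomorphic to one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\cI_W$, with $W\in\alpha(K)$;
\item a fractional ideal $G$ on some $Y\in\alpha(K)$, with $P_G=P_{\cO_Y}-\ell$;
\item $\cI_Z$, with $Z$ finite of length $\ell$ and contained in no member of $\alpha(K)$.
\end{enumerate}
Let $\cA=\cA_K$ be the full subcategory of coherent sheaves that have a finite filtration with elementary quotients. It is closed under extensions.
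\end{defn}

\begin{lemma}\label{lem:schur}
A nonzero map $u:A\to B$ between elementary sheaves is an isomorphism.
\end{lemma}

\begin{proof}
Let $A=\cI_W$ be of kind (a). By (LR2), $B$ is not of kind (b). If $B=\cI_Z$ were of kind (c), then $\im u$ would be the ideal of a subscheme containing $Z$, and this subscheme would belong to $\alpha$ by Lemma~\ref{lem:ideals}(2). So $B$ is of kind (a), and (LR1) applies.

Let $A$ be of kind (b), with support $Y$. Then $B$ is also of kind (b), with support $Y'\subset Y$. Applying (LR1) to $\cI_Y\subset\cI_{Y'}$ gives $Y'=Y$. So $u$ is injective, and it is bijective because $P_A=P_B$.

Let $A=\cI_Z$ be of kind (c). If $B$ is of kind (a) or (c), then $u$ is injective and $P_B\leq P_A$, so $u$ is bijective. Suppose that $B$ is of kind (b), with support $Y$. The subsheaf $u(\cI_Y\cap\cI_Z)\subset B$ is supported on $Z$, hence is zero. So $u$ induces an injection of $\cI_Z/(\cI_Y\cap\cI_Z)=\cI_{(Z\cap Y)/Y}$ into $B$. Comparing Hilbert polynomials, we find that $Z\cap Y$ has length at least $\ell$. This means $Z\subset Y$, a contradiction.
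\end{proof}

\begin{lemma}[Ringel]\label{lem:ringel}
The kernel, image and cokernel of a map $u:A\to B$ between objects of $\cA$ lie in $\cA$. Consequently $\cA$ is an abelian category of finite length, whose simple objects are the elementary sheaves.
\end{lemma}

\begin{proof}
Suppose first that $A$ is elementary and $u\neq0$. Choose an increasing filtration $B_\bullet$ of $B$ with elementary quotients, and let $i$ be minimal with $u(A)\subset B_i$. By Lemma~\ref{lem:schur}, $A\to B_i/B_{i-1}$ is an isomorphism. So $u$ is injective, and its cokernel is an extension of $B/B_i$ by $B_{i-1}$.

In general, we induct on the length of a filtration of $A$ with elementary quotients. Let $E\subset A$ be its first step. By the case just treated, each of $u(E)$ and $E\cap\ker u$ is zero or isomorphic to $E$, and $B/u(E)\in\cA$. The induction hypothesis applies to $\bar u:A/E\to B/u(E)$. Now $\coker u=\coker\bar u$, while $\im u$ is an extension of $\im\bar u$ by $u(E)$, and $\ker u$ is an extension of $\ker\bar u$ by $E\cap\ker u$.
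\end{proof}

\begin{prop}\label{prop:JH}
Let $F\in\cU(K)$.
\begin{enumerate}
\item The sheaf $F$ lies in $\cA$. Either it is elementary of kind (c), or it has exactly two composition factors $\cI_W$ and $G$, of kinds (a) and (b), attached to the same component of $\alpha$.
\item If $F$ has a finite filtration with graded pieces in $\cA$, then $\gr F\in\cU(K)$.
\item The automorphism group scheme of $F$ is $\bG_m$ or $\bG_m^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For torsion type, use \eqref{eq:tors}. For $F=\cI_Z$ with $Z\subset Y\in\alpha(K)$, use the sequence $0\to\cI_Y\to\cI_Z\to\cI_{Z/Y}\to0$.

(2) By the Jordan--H\"older theorem, $\gr F$ is either $F$ or $\cI_W\oplus G$. The latter has the same determinant and Hilbert polynomial as $F$, so it is of torsion type.

(3) The endomorphisms of an elementary sheaf form a finite-dimensional division algebra over $K$, so they are scalars. If $F$ has length two, there are no nonzero maps in either direction between its factors. Every endomorphism then preserves a composition series and is determined by its action on the factors, so $\End(F)\subset K\times K$. In all cases the algebra $\End(F)$ is $K$ or $K\times K$, and the automorphism group scheme is its group of units.
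\end{proof}

\begin{example}[Non-movable rational curve]
Let $\ell=1$, and let $\alpha$ consist of a single curve $C\cong\mathbb P^1$. Condition (LR) says that $H^0(C,N_{C/X}(-1))=0$. The elementary sheaves are $\cI_C$, $\cO_C(-1)$, and the ideals of points outside $C$. The ideals of points on $C$ all have the same composition factors, $\cI_C$ and $\cO_C(-1)$, and so they degenerate to the same direct sum. This is why $C$ gets contracted.
\end{example}

\subsection{Existence part of the valuative criterion}

\begin{lemma}\label{lem:limit}
Let $A_\eta$ be either the ideal sheaf of a member of $\alpha_j(\eta)$ or a fractional ideal on a member of $\alpha_j(\eta)$. Then $A_\eta$ extends to an $R$-flat sheaf whose special fiber has the same form.
\end{lemma}

\begin{proof}
As $\alpha_j$ is proper, every $Y\in\alpha_j(\eta)$ extends to some $\widetilde Y\in\alpha_j(R)$. If $A_\eta=\cI_Y$, take $\cI_{\widetilde Y}$. If $A_\eta\subset\cO_Y(m)$, take $A_\eta\cap\cO_{\widetilde Y}(m)$. This subsheaf of $\cO_{\widetilde Y}(m)$ has flat quotient, so its special fiber is a nonzero subsheaf of $\cO_{\widetilde Y_\kappa}(m)$.
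\end{proof}

\begin{prop}\label{prop:val}
After an extension of $R$, every $F_\eta\in\cU(\eta)$ extends to an object of $\cU(R)$.
\end{prop}

\begin{proof}
We may assume that $F_\eta$ is of ideal or torsion type over $\eta$ itself. In the first case, use the properness of $\Hilb^\ell(X)$. In the second, extend the outer terms of \eqref{eq:tors} to $\widetilde G$ and $\cI_{\widetilde W}$ by Lemma~\ref{lem:limit}. Since $\Ext^1$ commutes with localization on $R$, the class of \eqref{eq:tors} times a power of $\pi$ comes from $\Ext^1(\cI_{\widetilde W},\widetilde G)$. The resulting extension is flat and has generic fiber $F_\eta$. It lies in $\cC(R)$ because $\cC$ is closed, and its special fiber is of torsion type.
\end{proof}

\subsection{\texorpdfstring{$\Theta$}{Theta}-reductivity and S-completeness}

\begin{prop}\label{prop:fill}
The stack $\cU$ is $\Theta$-reductive and S-complete.
\end{prop}

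\begin{proof}
By Theorem~\ref{thm:AHLH}(2), a map to $\cU$ from the punctured $\Theta_R$ or $\ST_R$ extends uniquely to a map to $\SCoh(X)$. The extension factors through the closed substack $\cC$, because its source is integral. Since $\cU$ is open in $\cC$, we only have to show that the sheaf at the closed point lies in $\cU$. In both cases this sheaf is the associated graded of a filtration on an object of $\cU(\kappa)$. By Proposition~\ref{prop:JH}(2), \emph{it suffices to show that the graded pieces lie in $\cA_\kappa$.}

\medskip\noindent\textbf{$\Theta$-reductivity.}
We are given $F\in\cU(R)$ with a filtration whose graded pieces are flat, such that $\gr F_\eta$ lies in $\cU$. We may assume that at least two pieces are nonzero. Over an algebraic closure $\bar\eta$, the pieces are images of idempotent endomorphisms of $\gr F_{\bar\eta}$, so they lie in $\cA_{\bar\eta}$. By Proposition~\ref{prop:JH}(1) there are exactly two, of kinds (a) and (b) in some order. The filtration is therefore $0\subset A\subset F$.

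After extending $R$, Lemma~\ref{lem:limit} gives a flat sheaf $A'$ with $A'_\eta\cong A_\eta$ and with $A'_\kappa$ elementary. By Lemma~\ref{lem:scale} there is a nonzero map $A'_\kappa\to A_\kappa\subset F_\kappa$. As a nonzero map in $\cA_\kappa$ from a simple object to $F_\kappa$, it is injective with cokernel in $\cA_\kappa$. Its image is all of $A_\kappa$, because $A'_\kappa$ and $A_\kappa$ have the same Hilbert polynomial. So $A_\kappa$ and $F_\kappa/A_\kappa$ lie in $\cA_\kappa$.

\medskip\noindent\textbf{S-completeness.}
The axes $s=0$ and $t=0$ are two copies of $[\mathbb A^1_\kappa/\bG_m]$, with opposite weights and a common origin. Restricting to them gives $F,F'\in\cU(\kappa)$ and, after a shift of indices, filtrations
\[
F=F_0\supset F_1\supset\dots\supset F_{r+1}=0,\qquad 0=F'_{-1}\subset F'_0\subset\dots\subset F'_r=F',
\]
with $F_i/F_{i+1}\cong F'_i/F'_{i-1}$. The sheaf at the closed point is $\gr F$. The composite
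\[
F_i\twoheadrightarrow F_i/F_{i+1}\cong F'_i/F'_{i-1}\hookrightarrow F'/F'_{i-1}
\]
has kernel $F_{i+1}$, image $F_i/F_{i+1}$ and cokernel $F'/F'_i$. For $i=0$ its source and target lie in $\cA_\kappa$. By Lemma~\ref{lem:ringel} and induction on $i$, all these sheaves lie in $\cA_\kappa$.
\end{proof}

\subsection{Good moduli space}

\begin{thm}\label{thm:gms}
The stack $\cU$ has a proper good moduli space.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:open} and Proposition~\ref{prop:bdd}, $\cU$ is an algebraic stack of finite type with affine diagonal. Its stabilizers are tori by Proposition~\ref{prop:JH}(3), so they are linearly reductive in every characteristic. Propositions~\ref{prop:val} and~\ref{prop:fill} supply the remaining hypotheses of Theorem~\ref{thm:AHLH}(1).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The other side of the wall}

We keep the hypotheses of the previous section. Let $\cU^\circ\subset\cU$ consist of the families whose geometric fibers are either elementary of kind (c) or nonsplit extensions \eqref{eq:tors}. The following theorem is proved in \cite{FHM} by means of $\Theta$-strata. We use instead the category $\cA$ and Langton's elementary modifications \cite{Langton}. The determinant argument that trivializes the gerbe is the one in \cite{FHM}.

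\begin{thm}[{\cite[Thm.~6.2]{FHM}}]
The substack $\cU^\circ\subset\cU$ is open, and it is a trivial $\bG_m$-gerbe over a proper algebraic space $\Hilb^\ell(X)^\circ_\alpha$. In particular, there is an induced morphism $\Hilb^\ell(X)^\circ_\alpha\to\Hilb^\ell(X)_\alpha$.
\end{thm}

\begin{proof}
Let $K$ be algebraically closed. A sheaf $F\in\cU(K)$ outside $\cU^\circ$ fits into a sequence
\begin{equation}\label{eq:opp}
0\to\cI_W\to F\to G\to0
\end{equation}
with factors as in Proposition~\ref{prop:JH}(1). If instead $F\in\cU^\circ(K)$, then $\Hom(\cI_W,F)=0$ for all $W\in\alpha(K)$, by Lemma~\ref{lem:schur}. So $\cU\setminus\cU^\circ$ is the image of the locus in $\alpha\times\cU$ where $\Hom(\cI_W,F)\neq0$. It is closed by semicontinuity and the properness of $\alpha$.

A nonzero map $F\to F'$ between sheaves in $\cU^\circ(K)$ is injective. Otherwise its kernel would be the unique proper nonzero subobject $G$ of $F$ in $\cA$, and $\cI_W$ would embed in $F'$. The map is then an isomorphism, since $P_F=P_{F'}$. In particular the sheaves in $\cU^\circ(K)$ have only scalar endomorphisms, so $\cU^\circ$ is a $\bG_m$-gerbe over an algebraic space of finite type \cite[Thm.~7.4]{AK}. The determinant of the universal sheaf is pulled back from a line bundle of weight one on $\cU^\circ$, which trivializes the gerbe. By Lemma~\ref{lem:scale}, two objects of $\cU^\circ(R)$ with isomorphic generic fibers are related by a map that is nonzero, hence invertible, on the special fiber. This map is an isomorphism, and separatedness follows.

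For properness, Proposition~\ref{prop:val} lets us start from $F^0\in\cU(R)$ with generic fiber in $\cU^\circ$ and with $R$ complete. If $F^0_\kappa\notin\cU^\circ$, use \eqref{eq:opp} to define $F^1=\ker(F^0\to G)$. Then $F^1\in\cU(R)$ has the same generic fiber, and there is an exact sequence $0\to G\to F^1_\kappa\to\cI_W\to0$. If it does not split, we are done. Otherwise we repeat the construction, using a retraction $F^1_\kappa\to G$.

Suppose that this never stops. By the choice of the retractions, $\pi$ induces isomorphisms $F^i/F^{i+1}\to F^{i+1}/F^{i+2}$. The quotients $F^0/F^i$ are therefore flat over $R/\pi^i$ and compatible, and they define an $R$-point of the Quot scheme of $F^0$. Its kernel is a flat subsheaf $A\subset F^0$ with $A_\kappa\cong\cI_W$. Since $A_\eta$ has rank one, a nonzero map $F^0_\eta\to\cO_{X_\eta}$ remains nonzero on it. Rescaling gives a map $A\to\cO_{X_R}$ that is nonzero, hence injective, on the special fiber. By \cite[00ME]{Stacks} and Lemma~\ref{lem:ideals}(2), we get $A\cong\cI_V$ with $V\in\alpha(R)$. Then $\Hom(\cI_{V_\eta},F^0_\eta)\neq0$, which contradicts $F^0_\eta\in\cU^\circ$.
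\end{proof}

\end{document}
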